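# Logarithms instead of new exponents in unidirectionally coupled directed percolation in two to four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hierarchy of directed percolation (DP) processes coupled in one direction, $A\to B\to\cdots$, has a multicritical point where the density exponents $\beta_k$ have been thought to decrease with the level $k$. In $d=4-\epsilon$ dimensions, field theory gave $\beta_2=1/2-O(\epsilon)$, but its expansion in the interspecies coupling is infrared divergent. We treat the lattice model without such an expansion. We prove upper and lower bounds on the density at every level, assuming only the standard scaling laws of a *single* DP process, including hyperscaling. For $d<4$ the bounds agree up to constant factors, uniformly in the coupling $q$. At distance $\Delta$ from criticality they give $n_k\asymp\Delta^\beta[1+\ln(1+q\Delta^{-\phi})]^{k-1}$, with $\phi=\nu_\parallel(1+\eta)$. Hence $\beta_k$ equals the DP exponent $\beta$ on all levels, and this remains true at $d=4$. The survival, initial slip and field exponents also keep their DP values. The main tool is a restart inequality that works in any dimension.

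## I. INTRODUCTION

Continuous transitions into an absorbing state fall into a small number of universality classes. The most common is directed percolation (DP), whose scaling laws are known from field theory, series expansions and simulations [1,2]. It is natural to ask whether new classes can be assembled from several DP processes. The best known candidate is the hierarchy $A\to B\to C\to\cdots$, in which each species creates particles of the next one without feedback. It first appeared in a model of interface roughening [3].

Goldschmidt, Hinrichsen, Howard and Täuber [4], extending Refs. [5], studied the multicritical point at which all levels are critical. Mean-field theory gives the density exponents $\beta_k=1/2^{k-1}$. Their one-loop calculation in $d=4-\epsilon$ gave

$$\beta_2=\tfrac12-\tfrac{\epsilon}{8}+O(\epsilon^2),\tag{1.1}$$

whereas ordinary DP has $\beta=1-\epsilon/6+O(\epsilon^2)$. Their simulations gave $\beta_2=0.32(3)$ in $d=2$ and $0.40(3)$ in $d=3$. They also found infrared-divergent diagrams and a drift of the measured exponents. They suggested that Eq. (1.1) describes an intermediate regime, which widens as the coupling is reduced and may end in decoupled behavior.

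Later work left this question open. Janssen [6] showed that the crossover exponent on the stable fixed line equals one to all orders. He recalculated $\beta_2=1/2-13\epsilon/96$, while stressing that the exponentiation of logarithms behind both values is an assumption. Kwon and Schütz [7] attributed the drift to power-law corrections. Dengler [8] showed that the strong-coupling theory has upper critical dimension six, and solved its inactive phase for $d>4$. He remarked that one would expect $\beta_2=\beta$, and posed the active phase below four dimensions as an open problem.

In this article we solve that problem for the lattice model of Ref. [4], for every level and every coupling strength $q$. At criticality in $d<4$, the densities decay as

$$n_k(t)\asymp t^{-\delta}\left[1+\ln\left(1+q\,t^{1+\eta}\right)\right]^{k-1}.\tag{1.2}$$

Here $\delta$ and $\eta$ are the survival and initial slip exponents of DP, and $\asymp$ means that the ratio of the two sides lies between positive constants independent of $t$ and $q$. A corresponding law holds in the steady state. Thus Dengler's expectation is correct and Eq. (1.1) is not asymptotic. The levels do not decouple either, since each carries one more logarithm than the preceding one.

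The scaling laws of single-species DP are an input to this result. They are standard and are also used in Ref. [4], but they have not been proved mathematically for $d\le4$. Everything that we deduce from them is proved, and no scaling assumption is made about the coupled system.

One logarithm per level is analogous to Nolin's estimate for arms with defects in planar isotropic percolation [9]. That estimate rests on planar crossing arguments, which have a DP counterpart in $d=1$ [10]. They are unavailable in $d=2,3,4$, the cases of interest here. We replace them with a quantitative form of the classical restart argument [11].

In Sec. II we define the model and state the assumptions and the result. Section III contains the estimates for a single species, and Sec. IV the bounds for the hierarchy. In Sec. V we extract the exponents and the crossover behavior. Section VI compares them with the loop expansion and with published simulations.

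## II. COUPLED DP PROCESSES: LATTICE MODEL AND SCALING ASSUMPTIONS

The sites are $(x,t)\in\mathbb Z^d\times\mathbb Z$, and $|x|$ denotes the maximum norm. Bonds lead from $(x,t)$ to $(x+e,t+1)$ with $e\in\{\pm1\}^d$. Each level $k=1,2,\ldots$ has its own bonds, open with probability $p$. At each site there is also an instantaneous *transfer* from level $k$ to level $k+1$, open with probability $q$, which represents the reaction $A\to A+B$. All these variables are independent. A path is a directed sequence of open bonds and transfers. The main simulations of Ref. [4] used $q=1$.

Let $n_k(t)$ be the density on level $k$ when all levels are initially full, so that $n_k(\infty)$ is the stationary density. Let $P_k(t)$ be the probability that a single seed on level 1 has a descendant at time $t$ on one of the levels $1,\ldots,k$. Reversing both time and the order of these levels leaves the model invariant. Therefore

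$$n_k(t)=P_k(t).\tag{2.1}$$

This quantity decreases with $t$ and increases with $k$.

For a single level, write $P(t)=P_1(t)$. Let $G(x,t)$ be the probability of a path from $(0,0)$ to $(x,t)$, and let $N(t)=\sum_xG(x,t)$. Fix exponents with

$$0<\delta\le1,\qquad\eta\ge0,\qquad2\delta+\eta=d/z,\tag{2.2}$$

and put $w(t)=t^{1/z}$ and $M=3d+z$. We assume that, at the given $p$ and for $1\le t\le T$,

$$P(t)\le\Lambda t^{-\delta},\qquad N(t)\ge\Lambda^{-1}t^\eta,\tag{2.3}$$

$$\sum_x\left[1+|x|/w(t)\right]^MG(x,t)\le\Lambda t^\eta,\tag{2.4}$$

with some $\Lambda\ge1$. If $\delta=1$ we also require $\Lambda\ge1+\ln T$.

These are the usual power laws for a cluster grown from a seed, and the last relation in (2.2) is hyperscaling [1,12]. For $d<4$, standard DP scaling states that they hold with $\delta<1$ and a fixed $\Lambda$. They do so for every $T$ at $p=p_c$, and for $T=\Delta^{-\nu_\parallel}$ at $p=p_c+\Delta$. The accepted values are $\delta\approx0.45$, $\eta\approx0.23$ in $d=2$, and $\delta\approx0.73$, $\eta\approx0.12$ in $d=3$. At $d=4$ one has $\delta=1$, $\eta=0$, $z=2$, and $\Lambda$ is a power of $\ln T$ [13]. For rigorous results on hyperscaling, see Ref. [14].

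Throughout, $C$ and $1/c$ denote positive quantities bounded by $C_0\Lambda^{c_0}$, where $C_0$ and $c_0$ depend only on $d,\delta,\eta$. Their values may change between formulas. We write $f\lesssim g$ for $f\le Cg$. For example, for $1\le t\le T$,

$$\sum_{s=0}^tP(s)\lesssim\sum_{s=0}^t(1+s)^{-\delta}\lesssim t^{1-\delta}.\tag{2.5}$$

Define

$$L=\ln\left(1+q\,t^{1+\eta}\right),\qquad E_k(L)=\sum_{j=0}^{k-1}\frac{L^j}{j!}.\tag{2.6}$$

Our main result is the following. *If (2.2)–(2.4) hold, then for all $k\ge1$, $0\le q\le1$, $1\le t\le T/10$ and $t\le t'\le\infty$,*

$$C^{-k}E_k(L)\,P(t')\;\le\;n_k(t')\;\le\;C^kE_k(L)\,P(t).\tag{2.7}$$

In the proof we use the inequality

$$E_k(a+bL)\le e^ab^kE_k(L)\qquad(a\ge0,\ b\ge1),\tag{2.8}$$

which follows from the binomial theorem.

## III. SINGLE-SPECIES ESTIMATES

In this section there is only one level. Angular brackets denote ensemble averages.

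### A. Restart inequality

Given a finite set of source sites, let $\Omega_s$ be the set of positions reached from them at time $s$. Fix a region $Q\subset\mathbb Z^d$ and a window $I=[a,a+m)$ of $m$ consecutive times, with $2m\le T$.

We go through $I$ in increasing order and select certain clusters, called *probes*. Suppose that $\Omega_s$ meets $Q$ and that no earlier probe is alive at time $s$. We then take the lexicographically first $x\in\Omega_s\cap Q$ and launch the cluster of $(x,s)$ as a new probe. This construction has two properties.

(i) A launch at time $\sigma$ is decided by bonds ending no later than $\sigma$. Given the launch, the probe is therefore an ordinary single-seed cluster.

(ii) At most one probe is alive at any time, including times after the window.

Let $v(x,\sigma)$ be the probability of a launch at $(x,\sigma)$, and let $V=\sum_{x,\sigma}v(x,\sigma)$ be the mean number of probes. If $\Omega_s$ meets $Q$ at a time $s\in I$, then some probe is alive. Hence, by (i) and (2.5),

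$$\sum_{s\in I}{\rm Prob}(\Omega_s\cap Q\ne\emptyset)\le V\sum_{u=0}^{m-1}P(u)\lesssim Vm^{1-\delta}.\tag{3.1}$$

Every probe consists of reached sites, and by (ii) two probes cannot both contain $(y,t)$. Thus for $t\ge a+m$,

$${\rm Prob}(y\in\Omega_t)\ge\sum_{x,\sigma}v(x,\sigma)\,G(y-x,t-\sigma).\tag{3.2}$$

Take $t=a+2m$, so that all ages $u=t-\sigma$ lie in $(m,2m]$. By (2.3) and (2.4), at least half of $N(u)$ comes from distances at most $2\Lambda^2w(2m)$. Let $Q^+$ be the set of points within that distance of $Q$. The sum of the right side of (3.2) over $y\in Q^+$ is then $\gtrsim Vm^\eta$. Eliminating $V$ gives

$$\frac1m\sum_{s\in I}{\rm Prob}(\Omega_s\cap Q\ne\emptyset)\lesssim m^{-\delta-\eta}\sum_{y\in Q^+}{\rm Prob}(y\in\Omega_{a+2m}).\tag{3.3}$$

Whatever the sources are, activity that persists in $Q$ must produce, on average, the mass $m^{\delta+\eta}$ of a typical surviving cluster.

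### B. Connections between cells

Partition $\mathbb Z^d$ into cubes of side $\lceil w(m)\rceil$, called $m$-cells. Take an $m$-cell $Q$ with the window $I=(b-m,b]$, and an $m'$-cell $Q'$ with the window $I'=[a,a+m')$, where $b\le a$. Let $W(Q,Q')$ be the probability of a path from $Q$ at time $s$ to $Q'$ at time $s'$, averaged over $s\in I$ and $s'\in I'$.

Apply (3.3) to $Q'$, with the sources $Q\times\{s\}$. Then apply its time reverse to $Q$, with the single source $(y,a+2m')$. With $u=a-b+2m+2m'\le T$, the result is

$$W(Q,Q')\lesssim(mm')^{-\delta-\eta}\sum_{x\in Q^+}\sum_{y\in Q'^+}G(y-x,u).\tag{3.4}$$

By hyperscaling, $|Q^+|\lesssim m^{d/z}=m^{2\delta+\eta}$. Each $y$ lies in at most $C$ of the sets $Q'^+$. Consequently,

$$\sum_{Q'}W(Q,Q')\lesssim(m/m')^\delta\,(u/m')^\eta.\tag{3.5}$$

For adjacent windows of equal length $m$ we have $u=4m+1$. Let $r(Q,Q')$ be the largest distance between a point of $Q$ and a point of $Q'$. In the sum (3.4), $r(Q,Q')\lesssim w(m)+|y-x|$. Equation (2.4) therefore gives

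$$\sum_{Q'}r(Q,Q')^M\,W(Q,Q')\lesssim w(m)^M.\tag{3.6}$$

### C. Suppression of fast paths

Let $n\le T/5$ be a power of two and let $Q_0$ be an $n$-cell. Let $D$ be the largest end-to-end distance of a path that starts anywhere in $Q_0\times[0,n]$ and ends by time $n$. We show that

$${\rm Prob}\left(D>\lambda w(n)\right)\lesssim\lambda^{d-M}.\tag{3.7}$$

This is trivial for $\lambda<1$. For $\lambda\ge1$ we use chaining of time averages, in the spirit of Ref. [15].

Consider a path $x(s)$ with $s_1\le s\le s_2$. For $m=1,2,4,\ldots$, call the intervals $[im,(i+1)m)$ whose integer points all lie in $[s_1,s_2]$ the $m$-blocks. Let $\omega_m$ be the largest distance between the averages of $x(s)$ over two adjacent $m$-blocks, or zero if there is no such pair.

The first half of the first $2m$-block is either the first or the second $m$-block. The averages over the first $m$-block and the first $2m$-block thus differ by at most $3\omega_m/2$. The same holds for the last blocks. There are at most two blocks of the largest occurring length. Telescoping from both ends gives

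$$|x(s_2)-x(s_1)|\le3\sum_m\omega_m.\tag{3.8}$$

If $D>\lambda w(n)$, stop a corresponding path when its displacement first exceeds $\lambda w(n)$. It then stays within distance $2\lambda w(n)$ of $Q_0$. Define

$$Y_m=\sum_{I,I'}\sum_{Q,Q'}\frac{r(Q,Q')^M}{m^2}\sum_{s\in I,\,s'\in I'}\mathbf 1\left[Q\times\{s\}\to Q'\times\{s'\}\right].$$

Here $I,I'$ are adjacent $m$-blocks of $[0,n]$, $Q$ runs over the $m$-cells within distance $2\lambda w(n)$ of $Q_0$, and $Q'$ runs over all $m$-cells. The arrow denotes the existence of a path. By Jensen's inequality, the stopped path satisfies $\omega_m^M\le Y_m$.

There are at most $n/m$ pairs of blocks and $C\lambda^d(n/m)^{d/z}$ cells $Q$. Hence (3.6) yields

$$\langle Y_m\rangle^{1/M}\lesssim w(n)\,\lambda^{d/M}\,(m/n)^{(M-d-z)/(zM)}.$$

The last exponent is positive. Summing over dyadic $m\le n$ with Minkowski's inequality, we find that the $M$th moment of $\sum_mY_m^{1/M}$ is $\lesssim w(n)^M\lambda^d$. Markov's inequality and (3.8) now give (3.7). In particular,

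$$\left\langle[1+D/w(n)]^d\right\rangle\lesssim1.\tag{3.9}$$

Thus the descendants of a full $n$-cell visit on average at most $C$ cells of this or any larger size during a time $n$.

### D. Transport between scales

Let $m\le n\le T/5$ be powers of two. Let $\Gamma(m,n)$ be the mean number of $n$-cells reached at time $n$ from a full $m$-cell at time $m$, maximized over the initial cell. Then

$$\Gamma(m,n)\lesssim(m/n)^\delta.\tag{3.10}$$

For $n\le2m$ this follows from (3.9). Otherwise, cut the paths at times $s\in(m,2m]$ and $s'\in[n/2,n)$. Record the $m$-cell $Q$ visited at time $s$ and the $(n/2)$-cell $Q'$ visited at time $s'$. The three time intervals are independent.

Bound the factor from the first interval by the probability that $Q$ is reached at *some* time in $(m,2m]$. This bound does not depend on $s$, and by (3.9) its sum over $Q$ is at most $C$. The last interval, summed over the final cells, also contributes at most $C$. We may now average the middle factor over $s$ and $s'$. Equation (3.5), with $m'=n/2$ and $u=3n/2$, gives (3.10).

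Let $U(s,n)$ be the mean number of $n$-cells occupied at age $s\le n$ by a single-seed cluster, maximized over the position of the seed. Then

$$U(s,n)\lesssim(1+s)^{-\delta}.\tag{3.11}$$

Indeed, the seed has at most $2^d$ descendants at time 1. Use $\Gamma(1,m)$ up to the largest power of two $m\le s$, and (3.9) for the remaining time. The case $s=0$ is trivial.

### E. Mass of a surviving cluster

Now let the origin be the only source, and let $R_s$ be the largest distance reached by time $s\le T/5$. By (3.9) and (3.11), the largest displacement during $[m,2m]$ of a path starting in $\Omega_m$ has $d$th moment $\lesssim m^{-\delta}w(m)^d=m^{\delta+\eta}$. Summing over dyadic $m<s$ with Minkowski's inequality gives $\langle(1+R_s)^d\rangle\lesssim s^{\delta+\eta}$.

We bound the second moment of the mass as in isotropic percolation [16]. If $x,y\in\Omega_s$, choose a path to each and consider their last common site. One endpoint, say $y$, is at distance at least $|x-y|/2$ from that site. The branch to $y$ shares no bond with the path to $x$.

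The van den Berg–Kesten inequality [17] bounds the probability that two increasing events occur on disjoint sets of bonds by the product of their probabilities. Together with time reversal, it gives

$${\rm Prob}(x,y\in\Omega_s)\le[G(x,s)+G(y,s)]\;{\rm Prob}(R_s\ge|x-y|/2).$$

Summing over $x$ and $y$,

$$\langle|\Omega_s|^2\rangle\le2N(s)\left\langle(4R_s+1)^d\right\rangle\lesssim s^{\delta+2\eta}.\tag{3.12}$$

By (2.3), clusters with $|\Omega_s|\le s^{\delta+\eta}/(2\Lambda^2)$ contribute at most half of $N(s)$. The Cauchy–Schwarz inequality for the other half yields

$${\rm Prob}\left(|\Omega_s|>\frac{s^{\delta+\eta}}{2\Lambda^2}\right)\ge\frac{N(s)^2}{4\langle|\Omega_s|^2\rangle}\gtrsim s^{-\delta}.\tag{3.13}$$

In particular, $P(s)\gtrsim s^{-\delta}$.

## IV. COUPLED DP: BOUNDS ON THE DENSITIES

In view of (2.1), we start the hierarchy from one seed at the origin of level 1.

### A. Upper bound

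We first extend (3.9) to several levels. Define $D_j$ like $D$, but allow paths that start on a given level and use up to $j$ transfers. Stop such a path when its displacement first exceeds $\lambda w(n)$, where $\lambda\ge1$. One of its single-level pieces then has displacement greater than $\lambda w(n)/(j+1)$. This piece lies on one of $j+1$ levels and starts in one of $C\lambda^d$ cells. By (3.7),

$${\rm Prob}\left(D_j>\lambda w(n)\right)\lesssim(j+1)^M\lambda^{2d-M}.$$

Since $M>3d$, it follows that

$$\left\langle[1+D_j/w(n)]^d\right\rangle\lesssim(j+1)^M.\tag{4.1}$$

Let $n$ be the largest power of two not exceeding $t$. Let $t_0$ be the largest power of two not exceeding $\min(n,q^{-1/(1+\eta)})$, and write $n=2^Jt_0$. Then $q\,t_0^{1+\eta}\le1$ and $J\le1+2L$.

*Early times.* Consider paths with exactly $j\ge1$ transfers in $[0,t_0]$, and sum over the sites of these transfers. The mean number of $t_0$-cells reached at time $t_0$ is at most

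$$q^j\sum_{u_0+\cdots+u_j=t_0}N(u_0)\cdots N(u_{j-1})\,U(u_j,t_0)\le C^{j+1}\left(q\,t_0^{1+\eta}\right)^jt_0^{-\delta}\le C^{j+1}t_0^{-\delta}.\tag{4.2}$$

Here we used $N(u_0)\lesssim t_0^\eta$ and summed freely over $u_1,\ldots,u_j\le t_0$, using (2.4), (2.5) and (3.11). For $j=0$ the final bound is (3.11) itself.

*Late times.* Divide $(t_0,n]$ into $J$ octaves $(m,2m]$. Prescribe the number of transfers in $[0,t_0]$ and in each octave, with total at most $k-1$. Distinct time intervals are independent, so the bounds on mean cell numbers multiply.

By (3.10), a maximal run $(m,m']$ of octaves without transfers contributes a factor $C(m/m')^\delta$. There are at most $k$ such runs. By (4.1), an octave with $j\ge1$ transfers contributes $C(j+1)^M$, which is at most $C^j2^{-\delta}$ after enlarging $C$. The powers telescope. Including (4.2), the product is at most $C^kn^{-\delta}$, wherever the transfers were placed.

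The number of prescriptions is

$$\binom{J+k}{k-1}=\sum_{i=0}^{k-1}\binom Ji\binom k{k-1-i}\le2^kE_k(J).$$

Let $Z_k(n)$ be the mean number of occupied $n$-cells at time $n$, summed over the first $k$ levels. Using (2.8), we obtain

$$Z_k(n)\le C^kn^{-\delta}E_k(L).\tag{4.3}$$

Finally, $P_k(t')\le P_k(n)\le Z_k(n)$, and $n^{-\delta}\lesssim P(t)$ by (3.13). This proves the upper bound in (2.7).

### B. Lower bound

Put $t_1=\lceil q^{-1/(1+\eta)}\rceil$. If $q=0$ or $t<t_1$, then $L\le\ln2$ and the inequality $P_k\ge P$ suffices. We therefore assume $t\ge t_1$.

Call a time *rich*, for a cluster or for a level, if it has more than $t_1^{\delta+\eta}/(2\Lambda^2)$ particles at that time. Since $q\ge t_1^{-1-\eta}$, at least one of these particles has an open transfer with probability at least

$$\theta=t_1^{\delta-1}/(4\Lambda^2).$$

For $t_1\le m\le t$, let $H$ be the number of rich ages in $[m,2m)$ of a single-seed cluster. Equation (3.13) gives $\langle H\rangle\ge c_1m^{1-\delta}$ with $c_1\gtrsim1$. Also $H\le m$, and $H=0$ unless the cluster reaches age $m$. Thus, for any $\kappa>0$,

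$$\langle H\rangle\le\kappa mP(m)+m\,{\rm Prob}(H\ge\kappa m).$$

With $\kappa=c_1/(2\Lambda)$ we conclude that

$${\rm Prob}(H\ge\kappa m)\gtrsim m^{-\delta}.\tag{4.4}$$

*Rich times generate probes on the next level.* Condition on the entire history of levels $1,\ldots,k$. Suppose that level $k$ has $g$ rich times in $[0,m)$, where $m\le t$. Run the construction of Sec. III A on level $k+1$ in this window, with $Q=\mathbb Z^d$. The sources are now the occupied sites of level $k$ whose transfer is open. They are independent of the bonds on level $k+1$, so the probes are again ordinary clusters, and at most one is alive at a time.

Let $v(s)$ be the conditional probability of a launch at time $s$, and let $V=\sum_{s<m}v(s)$. Whether an earlier probe is alive at time $s$ is independent of the transfers at that time. Hence at every rich time,

$$v(s)\ge\theta\Big[1-\sum_{\sigma<s}v(\sigma)P(s-\sigma)\Big].\tag{4.5}$$

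Sum this over the rich times. Since $P$ is decreasing, for each $\sigma$ the sum of $P(s-\sigma)$ is at most $\sum_{u=1}^gP(u)\le Cg^{1-\delta}$. Therefore

$$V\ge\frac{\theta g}{1+C\theta g^{1-\delta}}.$$

If $g\ge\kappa t_1$, then $\theta g^{1-\delta}\gtrsim1$, and so $V\gtrsim g^\delta$. In terms of the scales $m_i=4^it_1$, a geometric sum shows that for every $g$,

$$V\gtrsim\sum_{i\ge0}m_i^\delta\,\mathbf 1[g\ge\kappa m_i].\tag{4.6}$$

*Probes generate rich times.* For $m_i\le t$, let $V_k(i)$ be the unconditional mean number of probes launched on level $k$ in $[0,m_i)$. On level 1 we regard the cluster of the seed as the only probe, so $V_1(i)=1$.

A probe with at least $\kappa m_i$ rich ages in $[m_i,2m_i)$ outlives the window $[0,m_i)$. There is consequently at most one such probe. By (4.4), it exists with probability $\gtrsim V_k(i)\,m_i^{-\delta}$. In that case level $k$ has at least $\kappa m_i$ rich times before $3m_i<m_{i+1}$.

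We now average (4.6) for the window $[0,m_j)$ and keep the terms with $i<j$. This gives

$$V_{k+1}(j)\ge c\sum_{i<j}V_k(i),\qquad\text{and hence}\qquad V_k(j)\ge c^{k-1}\binom j{k-1}.\tag{4.7}$$

Take the largest $j$ with $m_j\le t$. Each probe is alive at time $t'$ with probability at least $P(t')$, and these events are disjoint. This includes $t'=\infty$. Thus $P_k(t')\ge V_k(j)P(t')$. As $P_k$ increases with $k$,

$$P_k(t')\ge c^kP(t')\max_{i<k}\binom ji.\tag{4.8}$$

For $i\le j$ one has $j^i/i!\le e^i\binom ji$, and for $i>j$ one has $j^i/i!\le e^i$. The maximum in (4.8) is therefore at least $E_k(j)/(ke^k)$. Moreover, $t<4^{j+1}t_1$ implies $L\le b(1+j)$, with $b\ge1$ depending only on $\eta$. An application of (2.8) completes the proof of (2.7).

## V. APPLICATIONS

We now insert the standard DP scaling described in Sec. II. In this section $k$ is fixed and constants may depend on it. Then $E_k(L)\asymp(1+L)^{k-1}$.

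### A. Critical decay, active phase and crossover

For $d<4$ and $p=p_c$, Eq. (2.7) with $t'=t$ is Eq. (1.2). By (2.1), the density decay exponents $\alpha_k$ and the survival exponents $\delta_k$ satisfy

$$\alpha_k=\delta_k=\delta.\tag{5.1}$$

This equality does not require pure power laws. It is enough that (2.3) and (2.4) hold with $\Lambda=T^{o(1)}$, since $C$ is polynomial in $\Lambda$.

For $p=p_c+\Delta$, take $T=\Delta^{-\nu_\parallel}$, $t=\lfloor T/10\rfloor$ and $t'=\infty$. Here we also use the single-species law $P(\infty)\asymp\Delta^\beta$, with $\beta=\delta\nu_\parallel$. Both sides of (2.7) then have the same order:

$$n_k(\infty)\asymp\Delta^\beta\left[1+\ln\left(1+q\Delta^{-\phi}\right)\right]^{k-1},\qquad\phi=\nu_\parallel(1+\eta).\tag{5.2}$$

Hence $\beta_k=\beta$ for every $k$. This is about $0.58$ in $d=2$ and $0.81$ in $d=3$.

Equation (5.2) is uniform in $q$, so it also determines the crossover function up to constant factors. For $k\ge2$, the ratio $n_k/n_1$ stays bounded precisely when $X=q\Delta^{-\phi}$ does. This identifies $\phi$ as the crossover exponent of the model.

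To first order $\phi=1+\epsilon/6$, which is the value found in Ref. [4] on the unstable fixed line. This is natural, because the levels are independent at $q=0$ and all mixed vertices vanish there. It does not conflict with Janssen's result $\phi=1$ for the stable line [6].

A law $n_2/n_1\propto X^a$ with $a>0$ can hold, to a given accuracy, only over a range of $X$ that is bounded independently of $q$. In this model, weakening the coupling therefore shifts an apparent power-law regime but cannot widen it indefinitely.

### B. Four dimensions

At $d=4$, take $T=\Delta^{-1}$, with $\Lambda$ a power of $|\ln\Delta|$. Then (2.7) gives

$$n_1(\infty)\le n_k(\infty)\le\Delta\,|\ln\Delta|^{b_k}\tag{5.3}$$

for small $\Delta$ and some finite $b_k$. Thus $\beta_k=1$. This excludes the form $n_2\sim\Delta^{1/2}|\ln\Delta|^{1/4}$ proposed in Ref. [4]. As an asymptotic statement, Eq. (1.1) already fails at $\epsilon=0$.

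### C. Critical initial slip and external field

Let $d<4$, $p=p_c$, and fix $q>0$. Denote by $N_k(t)$ the mean number of particles on level $k$ grown from a seed on level 1. For large $t$,

$$N_k(t)\asymp t^\eta(\ln t)^{k-1},\tag{5.4}$$

so that $\eta_k=\eta$.

For the lower bound, choose the largest $j$ with $m_j\le t/2$. Summing (3.2) over $y$ gives $N_k(t)\gtrsim t^\eta V_k(j)$, and we apply (4.7).

For the upper bound, let $n$ be the largest power of two not exceeding $t/2$, and cut the paths at times $n$ and $t-n$. Suppose that the first part has $i$ transfers and the last part has $i'$, where $i+i'\le k-1$. The first part reaches at most $Z_{i+1}(n)$ cells on average. The middle part multiplies this by a constant, by (4.1) at scale $2n$. By time reversal and translation invariance, the last part reaches $\lesssim n^{d/z}Z_{i'+1}(n)$ sites from each cell. Equation (4.3) bounds the product by a constant times $t^{d/z-2\delta}(\ln t)^{i+i'}$. This proves (5.4).

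An external field creates particles on level 1 with probability $h$ per site and time step. If a site on level $k$ is occupied, its time-reversed cluster either survives for $t$ steps or meets a creation event earlier. The stationary density therefore obeys

$$q^{k-1}n_1(h)\le n_k(h)\le P_k(t)+h\sum_{s\le t}N_k(s).\tag{5.5}$$

With $t\approx h^{-1/(1+\eta+\delta)}$, the right side is of order $h^\gamma|\ln h|^{k-1}$, where $\gamma=\delta/(1+\eta+\delta)$. This is the exponent in the single-species law $n_1\sim h^\gamma$. The field exponents $\gamma_k$ of Ref. [4] thus all equal $\gamma$.

### D. More general couplings

The late-time argument of Sec. IV A used only two facts: each level by itself is a DP process, and different time steps are independent. Both are preserved by time reversal. Independence between levels entered that subsection only through (4.2), which is not needed if we take $t_0=1$. Hence

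$$n_k(t)\le C^kt^{-\delta}E_k(\ln t)\tag{5.6}$$

holds with arbitrary correlations between the levels within a time step. It also survives the addition of reactions such as $A+B\to A$, which only remove particles. Neither correlated noise nor such competition can reduce the exponents below their DP values.

## VI. SUMMARY AND DISCUSSION

Given ordinary DP scaling, the unidirectionally coupled hierarchy has the DP density exponents on all levels for $d\le4$. Below four dimensions, level $k$ carries exactly $k-1$ logarithms. Under hyperscaling, one cluster fills a correlation volume well enough that a change of level gains only a constant factor. The logarithms count the octaves of time in which these changes can take place. The following two comparisons are heuristic and play no part in the proof.

First, the loop expansion contains a sign of its own breakdown. Let $X$ now denote the crossover variable of Ref. [4]. The infrared-singular diagram (c), which is set aside there, has the size $(\epsilon\ln2/24)\sqrt X$ relative to the mean-field term. The expansion is thus controlled only for $X\ll\epsilon^{-2}$. Throughout that range $\epsilon\ln X$ is small, so the calculation cannot decide whether the logarithms exponentiate.

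Second, logarithms can imitate reduced exponents. A law $t^{-\delta}(b+\ln t)^{k-1}$ has the local exponent $\delta-(k-1)/(b+\ln t)$. For $b=0$ and $t\approx100$, the shift is about $0.2$ per level. This is comparable to the differences $\delta_1-\delta_2\approx0.20$ and $0.38$ reported in Ref. [4] for $d=2$ and $3$. It also offers an explanation of the slow drift seen there. The logarithms cancel in $N_k/P_k$, in agreement with the generalized hyperscaling relation that the measured exponents satisfy.

Our bounds do not determine the amplitudes of the logarithms, nor their exact power at $d=4$. They do not apply above four dimensions, where hyperscaling fails. It would be interesting to know whether $n_2(t)/[n_1(t)\ln t]$ converges for $d<4$, and whether its limit is universal.
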